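\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\na}{\mathsf a}
\newcommand{\nb}{\mathsf b}
\newcommand{\nc}{\mathsf c}
\newcommand{\nf}{\mathsf f}
\newcommand{\ngate}{\mathsf g}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title{Sensitivity of Glauber dynamics to update rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that multiplying some update rates of the Glauber dynamics by $1+\epsilon$ can raise its mixing time from order $n\log n$ to order at least $n^2/\log n$, with bounded degrees and bounded interactions. This answers a question of Ding and Peres, and the ratio is optimal up to $\log^2 n$. For the hard-core model such examples exist at every fugacity above the tree uniqueness threshold, and at none below it.
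\end{abstract}

\section{Introduction}

Let $\pi$ be the Gibbs measure of a spin system on a graph $G$ with $n$ vertices, and give each vertex $v$ a rate $r_v>0$. The standard choice is $r\equiv1$. A step of the Glauber dynamics picks $v$ with probability $r_v/\sum_{v'}r_{v'}$ and resamples its spin from $\pi$, given all other spins. If $P$ is the transition matrix, the mixing time is
$$\tmix(G,r)=\min\Big\{k:\max_\sigma\|P^k(\sigma,\cdot)-\pi\|_{\mathrm{TV}}\le\tfrac14\Big\}.$$
We consider two systems. The Ising model gives $\sigma\in\{\pm1\}^{V}$ the weight $\exp(\sum_{v\sim v'}J_{vv'}\sigma_v\sigma_{v'}+\sum_vh_v\sigma_v)$, with couplings of either sign. The hard-core model with fugacity $\lambda$ gives an independent set $\sigma$ the weight $\lambda^{|\sigma|}$. Its uniqueness threshold on the $\Delta$-regular tree is $\lambda_c(\Delta)=(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$.

Call a family of spin systems {\bf robust} if, for each $C$, the ratio $\tmix(G,r)/\tmix(G,1)$ is bounded above and below uniformly over the family and over rates in $[1,C]$. Ding and Peres \cite[Question 2]{DP13} asked whether Glauber dynamics is always robust. Our two theorems say that it is not.

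\begin{theorem}\label{thm-ising}
For every $\epsilon\in(0,1]$ there are Ising models on graphs $G_n$ with $n\to\infty$ vertices, with uniformly bounded degrees, couplings and fields, and rates $r_v\in\{1,1+\epsilon\}$, such that
$$\tmix(G_n,1)=O(n\log n)\qquad\text{and}\qquad\tmix(G_n,r)=\Omega(n^2/\log n).$$
There is also such a sequence for which the two bounds are exchanged.
\end{theorem}

\begin{theorem}\label{thm-hc}
Fix $\Delta\ge3$, $\lambda>\lambda_c(\Delta)$ and $\epsilon\in(0,1]$. There are a constant $C$, graphs $G_n$ of maximal degree $\Delta$ with $n\to\infty$ vertices, and rates $r,r'$ in $[1,C]$ with $r\le r'\le(1+\epsilon)r$, such that the hard-core model with fugacity $\lambda$ satisfies
$$\tmix(G_n,r)=O(n\log n)\qquad\text{and}\qquad\tmix(G_n,r')=\Omega(n^2/\log n).$$
In particular $\tmix(G_n,1)$ differs from one of these by a factor $\Omega(\sqrt n/\log n)$, so the family is not robust.
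\end{theorem}

The ratio $n/\log^2n$ is close to the largest possible. Bounded changes of the rates preserve the relaxation time up to a constant, and the mixing time exceeds the relaxation time by at most a factor $O(\log(1/\min\pi))=O(n)$ (see \cite{LPW09}). The bound $O(n\log n)$ is also the best that any system of bounded degree can achieve \cite{HS07}. So even optimal mixing is not a stable property, and it cannot always be proved by a method that tolerates small changes in the rates.

Sensitivity has mostly been studied for random walks. Ding and Peres \cite{DP13} found graphs with $M$ vertices on which bounded changes of conductances alter the mixing time by a factor $\log M/\log\log M$. Hermon and Peres \cite{HP18} reached the optimal factor $\log M$, Hermon \cite{Hermon18} treated the $L_\infty$ mixing time, and Hermon and Kozma \cite{HK24} gave examples of Cayley graphs. In all of these the construction prescribes the state space or the generators. For Glauber dynamics one controls only local interactions and $n$ rates, and every site is subject to noise of constant intensity.

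For monotone systems started at the top configuration, extra updates never delay mixing \cite{PW13}. Holroyd \cite{Holroyd11} showed that this can fail without monotonicity, and Theorem~\ref{thm-ising} gives a polynomial delay. Polynomial gaps between random and systematic scans are known for general Gibbs samplers \cite{HDMR16}, and instability of rapid mixing for quantum Markov semigroups was recently shown in \cite{MRSCT26}.

On the positive side, Ding and Peres observed that Dobrushin's condition gives robustness. For the hard-core model, known results give it in the whole subcritical range.

\begin{prop}\label{prop}
If $\lambda<\lambda_c(\Delta)$, then the hard-core model with fugacity $\lambda$ on graphs of maximal degree $\Delta$ is robust.
\end{prop}

Thus $\lambda_c(\Delta)$ is exactly the threshold for robustness. We leave the following questions open.

\begin{question}
Is the hard-core model robust at $\lambda=\lambda_c(\Delta)$? Above $\lambda_c(\Delta)$, can one take $r\equiv1$ in Theorem~\ref{thm-hc}?
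\end{question}

\begin{question}
Can the ratio be of order $n$ when degrees and interactions are bounded? Is a fixed translation invariant system on the tori $\mathbb Z_L^d$ always robust?
\end{question}

\section{Constructions and proofs}

As in \cite{DP13}, the perturbation decides which of two routes the chain takes. Our system has a metastable state that can decay by burning along a fuse of length $N$, or by burning through a binary tree of depth $\log_2N$. Each cell of the fuse starts a race between two timers when it burns. If the first timer wins, the tree is ignited. If the second wins, the way from that cell to the tree is closed. Equilibrium quantities do not see the rates, but the race does.

We first analyze a deterministic circuit with this behavior. Its equations are of Hopfield's type \cite{Hopfield84}, and each cell is an incoherent feed-forward loop in the sense of \cite{MA03}. We then show that any spin system which realizes the circuit has the claimed mixing times. Finally we build the two realizations. Throughout, the constants $c,C$ and the word ``bounded'' refer to quantities that do not depend on $N$.

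\medskip
\noindent{\bf The circuit.}
Let $N$ be a power of $2$. Take a complete binary tree with leaves $\ngate_1,\dots,\ngate_N$ and a path $\nf_1,\dots,\nf_N$, and join $\nf_N$ to the root. Call the resulting tree $\cT$. The node set $U$ consists of $\cT$ and further nodes $\na_i,\nb_i,\nc_i$ for $i\le N$. Fix $z\in[1/2,2]$ and a large integer $Q$. For $x\in[0,1]^U$ put $I_i=Q^2-Q^5(1-x_{\nf_i})$ and
$$H_{\na_i}=I_i+Q^6x_{\ngate_i},\qquad H_{\nb_i}=I_i+Q^4x_{\nc_i},\qquad H_{\nc_i}=Q^4(x_{\nb_i}-z/Q)-Q^8x_{\ngate_i}.$$
For $u\in\cT$ put
$$H_u=Q^{11}x_u+Q^9\sum_{v\sim u\text{ in }\cT}x_v+
\begin{cases}
Q^5(x_{\na_1}+x_{\nb_1})+Q^2&u=\nf_1,\\
Q^5(x_{\na_i}+x_{\nb_i})-2&u=\nf_i,\ i>1,\\
Q^6(x_{\na_i}-1/Q)-Q^8x_{\nc_i}&u=\ngate_i,\\
-2&\text{otherwise.}
\end{cases}$$
Then $H_u=\sum_vJ_{uv}x_v-\theta_u$ for a symmetric integer matrix $J$. Choose an integer $\beta$ so large that $\omega=2e^{-\beta}$ satisfies $\beta\omega Q^{12}\le1$. Set $h_u=\beta H_u$ and $B=2\beta Q^{11}$, so that $\beta(\sum_v|J_{uv}|+|\theta_u|)\le B$. Let $x^*$ equal $0$ at the nodes $\nc_i$ and $1$ elsewhere. Note that $|H_u(x^*)|\ge2$ for all $u$.

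Each node has a speed $r_u$. All $\na_i$ have speed $r_\na$, all $\nb_i$ have speed $r_\nb$, and the other nodes have speed $1$. Put $t_\na=1/r_\na$, $t_\nb=z/r_\nb$ and $\xi=\epsilon/30$. The speeds are \emph{fast} if $t_\na+5\xi\le t_\nb$, and \emph{slow} if $t_\nb+5\xi\le t_\na$. We use two circuits.
\begin{itemize}
\item For $z=1+\epsilon/2$, unit speeds are fast, and raising $r_\nb$ to $1+\epsilon$ makes them slow.
\item For $z=1/(1+\epsilon/2)$, unit speeds are slow, and raising $r_\na$ to $1+\epsilon$ makes them fast.
\end{itemize}

A \emph{response function} is a function $R:\mathbb R\to(0,\infty)$ with $R(0)=1$, such that $R(h)$ is nondecreasing and $R(h)e^{-h}$ is nonincreasing. A \emph{trajectory} is a Lipschitz path in $[0,1]^U$ such that, for some response function $R$, every $u$ and almost every time,
\begin{equation}\label{eq-ode}
\big|x_u'-r_uR(h_u)(1-x_u-e^{-h_u}x_u)\big|\le e^{-\beta}.
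\end{equation}
A node is \emph{cold} if $x_u\le2\omega$, and \emph{hot} if $x_u\ge1-2\omega$.

\begin{lemma}\label{lem-circuit}
Let $Q$ be large in terms of $\epsilon$. With fast speeds, every trajectory satisfies $\|x(t)-x^*\|_\infty\le2\omega$ for $t\ge C\log N$. With slow speeds, every trajectory with $x(0)=0$ keeps the root cold until time $cN$.
\end{lemma}

\begin{proof}
Two rules follow directly from \eqref{eq-ode}.
\begin{itemize}
\item While $H_u\le-1$, the quantity $(x_u-\omega)_+$ decays at exponential rate at least $1$.
\item While $H_u\ge H\ge1$, the quantity $(1-\omega-x_u)_+$ decays at exponential rate at least $r_uR(\beta H)\ge1$.
\end{itemize}
In these two cases $u$ becomes cold, respectively hot, within time $\beta$, and remains so. Say that $u\in\cT$ is \emph{lit} if $x_u\ge Q^{-2}$. A lit node has $H_u\ge Q^9-Q^8-Q^5\ge Q^2$. So it stays lit, and is hot forever after a further time $\beta$. A $\cT$-neighbor of a hot node has $H_u\ge1$.

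\emph{The race.} Fix a cell and drop its index. Suppose that $I$ first reaches $-2$, from below, at time $t_0$. For $t\ge t_0$ define
$$\Lambda(t)=\int_{t_0}^tR(\beta\max\{I,1\})\,dt'\ \ge\ t-t_0 .$$
The node $\nf$ is lit at time $t_0$, and $I\le Q^2$ always. The second rule gives $I\ge Q^2-Q^5\omega-(Q^2+2)e^{-\Lambda}$, so $I\ge1$ once $\Lambda\ge5Q^{-2}$. Since $H_\na,H_\nb\ge I$, the same rule gives
\begin{equation}\label{eq-lower}
x_u\ge r_u\min\{\Lambda,3/Q\}-O(Q^{-2})\qquad(u=\na,\nb).
\end{equation}
Here and in the next display the implied constant is absolute. Suppose that $\na$ is cold at $t_0$ and that $\ngate$ has been cold since $t_0$. Then $H_\na\le I+2\omega Q^6$, and hence $dx_\na/d\Lambda\le r_\na e^{2\beta\omega Q^6}+e^{-\beta}$. The same holds with $\nb,\nc$ in place of $\na,\ngate$. Under the respective assumption we get
\begin{equation}\label{eq-upper}
x_u\le r_u\Lambda+O(Q^{-2})\quad\text{while }\Lambda\le3/Q\qquad(u=\na,\nb).
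\end{equation}
Also, any node whose field $H_u$ is at least $Q^2$ while $\Lambda$ grows by $\xi/Q$ reaches $1-\omega-e^{-\xi/Q}\ge Q^{-2}$.

\emph{Fast speeds.} The node $\nf_1$ is hot from time $\beta$ on. If all $\nf_i$ are lit at time $3\beta$, then the root is lit by time $5\beta$. Otherwise consider the first cell whose node $\nf$ is not lit at time $3\beta$. This node is hot by time $5\beta$, so $3\beta<t_0\le5\beta$. On $[0,3\beta]$ we have $I\le-Q^5/2$. Hence $\nb$ is cold from time $\beta$, and $\nc$ from time $2\beta$. Both remain cold until $t_0$, because each has field at most $-1$ while the other is cold and $I\le-2$.

While $\nc$ is cold and $Q\Lambda\le t_\nb-\xi$, inequality \eqref{eq-upper} gives $H_\nc\le-2$. So $\nc$ remains cold until $Q\Lambda=t_\nb-\xi$. For $Q\Lambda\in[t_\na+\xi,t_\na+2\xi]$, inequality \eqref{eq-lower} then gives $H_\ngate\ge\xi Q^5/2-2\omega Q^8\ge Q^2$. Thus $\ngate$ is lit by time $t_0+1$.

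In either case, the whole binary tree is hot after time $O(\beta\log N)$. The formulas for $H$ now show, in this order, that all $\na_i$ become hot, all $\nf_i$ become hot, all $\nc_i$ become cold, and all $\nb_i$ become hot. Each stage takes time at most $\beta$.

\emph{Slow speeds.} We claim that, in each cell, as long as $\ngate$ has been cold,
\begin{equation}\label{eq-gate}
Q^6(x_\na-1/Q)-Q^8x_\nc\le-2 .
\end{equation}
Before $t_0$ we have $H_\na\le-1$, so $\na$ is cold and \eqref{eq-gate} holds. After $t_0$ it follows from \eqref{eq-upper} as long as $Q\Lambda\le t_\na-\xi$. By \eqref{eq-lower} we have $H_\nc\ge Q^2$ whenever $Q\Lambda\ge t_\nb+\xi$. So $x_\nc\ge Q^{-2}$ whenever $Q\Lambda\ge t_\nb+2\xi$, and this gives \eqref{eq-gate} at all remaining times.

Let $T_i$ be the infimum of the times at which some $\nf_j$ with $j\ge i$ is not cold. Before $T_N$, as long as the binary tree is cold, all of its nodes have $H_u\le-1$, by \eqref{eq-gate}. Their values therefore stay below $\omega$, and by continuity the binary tree is cold until $T_N$. Before $T_i$, the nodes $\na_j,\nb_j$ with $j\ge i$ have field at most $-1$, so they are cold. Hence the nodes $\nf_j$ with $j>i$ have field at most $-1$, and $x_{\nf_j}\le\omega$. Since $|x_u'|\le2e^B+1$, we obtain $T_{i+1}\ge T_i+\omega/(2e^B+1)$. Thus $T_N\ge cN$.
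\end{proof}

\noindent{\bf Realizations.}
We replace each node by a block of $w$ sites, where $w$ is an even integer of order $\log N$. Let $\cP=U\times\{1,\dots,w\}$, and let $D$ be a large integer. For each pair $\{u,v\}$ with $J_{uv}\ne0$, including $u=v$, put $d=\beta D|J_{uv}|$. Choose a simple $d$-regular graph on $\{1,\dots,w\}$ whose nontrivial eigenvalues are at most $3\sqrt d$ in absolute value; such graphs exist for large $w$ by \cite{Friedman08}. Join $(u,i)$ to $(v,i')$ when $i\sim i'$ in this graph, and give this edge the weight $\operatorname{sign}(J_{uv})/D$. The degrees in $\cP$ are at most $BD$.

For $Y\in\{0,1\}^\cP$ let $x_u$ be the average of $Y$ over block $u$. Define the Ising measure
\begin{equation}\label{eq-ising}
\mu_0(Y)\propto\exp\Big(\sum_{\text{edges }pq}\operatorname{weight}(pq)\,Y_pY_q-\beta\sum_uw\,\theta_ux_u\Big).
\end{equation}
Let $\hat h_p$ be the log-odds of $Y_p=1$ under $\mu_0$, given the other coordinates. Then $|\hat h_p|\le B$. The eigenvalue bound gives, for every $Y$ and $u$,
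\begin{equation}\label{eq-mixing}
\frac1w\sum_{p\text{ in block }u}\big(\hat h_p-h_u(x)\big)^2\le\frac{9B^2}D .
\end{equation}

A \emph{realization with error $\eta$} is an Ising or hard-core model with bounded degrees and interactions, with $n\asymp Nw$ vertices and bounded rates that are at least $1$, which has the following structure. Each site $p\in\cP$ owns a bounded set of vertices, and these sets are disjoint. The spins in this set determine a \emph{label} $Y_p\in\{0,1\}$ and whether $p$ is \emph{settled}. In some configuration all sites are settled and have label $0$. Moreover, the two conditions below hold. The first refers to continuous time, where vertex $v$ is updated at rate $r_v$.
\begin{itemize}
\item[(D)] There are a response function $R$ and constants $t_*>0$ and $s\in(0,D^{-2}]$ with these properties. From any configuration, each site is settled at time $t_*$ with probability at least $1-s^2$. If a site $p$ of block $u$ and all its neighbors are settled at time $0$, then
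$$\big|\P(Y_p(t_*)\ne Y_p(0))-s\,r_uR(\hat h_p)e^{-\hat h_pY_p}\big|\le s/\sqrt D,$$
where $\hat h_p$ and $Y_p$ in the second term are taken at time $0$.
\item[(S)] The measure $\pi$ is the image, under a map that preserves the labels, of a measure
$$\mu(Z)\propto\mu_0(Y)\prod_p\nu_p(X_p)\exp\Big(\sum_pe_p(Z)\Big),\qquad Z_p=(Y_p,X_p).$$
Here each $\nu_p$ is a probability measure whose atoms are bounded below, $|e_p|\le\eta$, and $e_p$ depends only on the coordinates at $p$ and its neighbors. Each spin depends on boundedly many $Z_p$, and each $Z_p$ affects boundedly many spins.
\end{itemize}
We take $D$ large in terms of $B$, and then $\eta$ small in terms of $B$ and $D$. The constants of our realizations will not depend on $w$, and the ratio $w/\log N$ is taken large at the end.

\begin{lemma}\label{lem-track}
Start the continuous-time dynamics from any configuration. Place the point $x(jt_*)$ at time $js$, and interpolate linearly. With probability at least $1-N^{-10}$, the resulting path for $1\le j\le N^2$ is a trajectory. If all sites are initially settled, one may include $j=0$.
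\end{lemma}

\begin{proof}
Fix the configuration at the start of an interval of length $t_*$. Up to an event of probability $s^2/10$, the spins owned by $p$ at its end are determined by the updates within a bounded distance. Indeed, influence from farther away requires a long path of vertices updated in order, and the event that such a path exists is itself determined locally. So the label of $p$ and the indicator that $p$ is settled lie between local variables whose means differ by at most $s^2/10$. These local variables split into boundedly many independent families. By Hoeffding's inequality, the block averages of both quantities are within $s^2$ of their means, except with probability $Ce^{-cw}$. We take a union bound over blocks and intervals.

On the resulting event, at most a fraction $2s^2$ of each block is unsettled at each time $jt_*$ with $j\ge1$. Hence at most a fraction $4Bs/D$ is unsettled or has an unsettled neighbor. The functions $R(h)$ and $R(h)e^{-h}$ are $e^B$-Lipschitz on $[-B,B]$. So (D) and \eqref{eq-mixing} show that each increment of $x_u$ equals
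$$s\,r_uR(h_u)(1-x_u-e^{-h_u}x_u)+O_B(s/\sqrt D).$$
Interpolation adds $O_B(s)$ to the error in the derivative. This gives \eqref{eq-ode} for large $D$.
\end{proof}

The two lemmas bring the fast dynamics close to $x^*$. It remains to show that it mixes once it is there. We do this with a log-Sobolev inequality for functions supported near $x^*$; see \cite{AJKPV21,PS26} for other restricted inequalities of this kind. Put $\zeta=1/B$ and $\cG(a)=\{\|x-x^*\|_\infty\le a\}$. Note that $2\omega\le\zeta/4$. We write $\Ent_\pi F=\pi[F\log F]-\pi[F]\log\pi[F]$. A subscript $v$, $p$ or $S$ on $\Var$ or $\Ent$ means that all other coordinates are conditioned on.

\begin{lemma}\label{lem-lsi}
For large $N$, every $F\ge0$ supported on $\cG(\zeta/2)$ satisfies
$$\Ent_\pi F\le C\sum_v\pi\big[\Var_v\sqrt F\big]+\pi[F]\log\frac1{\pi(\cG(\zeta/2))}.$$
\end{lemma}

\begin{proof}
We first change $\mu$ outside $\cG(\zeta)$ so as to remove the metastable states. Take a smooth $\chi$ with $\chi(y)=y$ for $|y|\le\zeta$, and with $|\chi|\le2\zeta$, $|\chi'|\le1$ and $|\chi''|\le2/\zeta$. Write $\bar x=x-x^*$, and set
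$$\Psi(x)=\frac\beta2\sum_{u,v}J_{uv}\big(\chi(\bar x_u)\chi(\bar x_v)-\bar x_u\bar x_v\big),\qquad\mu'\propto e^{w\Psi}\mu .$$
Then $\Psi=0$ on $\cG(\zeta)$, and everywhere
$$|h_u(x)+\partial_u\Psi-h_u(x^*)|\le2,\qquad|\partial_u\partial_v\Psi|\le2\beta|J_{uv}|+4B1_{u=v}.$$
So under $\mu'$ the log-odds of $Y_p$, given $(Z_q)_{q\ne p}$, are within $3$ of $h_u(x^*)+\hat h_p-h_u(x)$. Let $\tau_p$ be the corresponding conditional variance of $Y_p$. Since $|h_u(x^*)|\ge2\beta$, we have $\tau_p\le e^{-\beta}$ whenever $|\hat h_p-h_u(x)|\le1$. By \eqref{eq-mixing}, in every configuration the average of $\tau_p$ over each block is at most $2e^{-\beta}$.

\emph{Two-site correlations.} Let $p\ne q$ lie in blocks $u,v$, and condition $\mu'$ on all other coordinates. Write $1+k$ for the density of $(Z_p,Z_q)$ with respect to the product of its marginals. Let $a_{pq}$ be the $L^2$ norm of $k$ under that product, and put $a_{pp}=0$. The interaction between the two coordinates has the form $jY_pY_q+e$, where
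$$|j|\le j_{pq}:=\frac{1_{p\sim q}}D+\frac{2\beta|J_{uv}|+4B1_{u=v}}w .$$
The term $e$ vanishes unless $p,q$ are within distance $2$, and $|e|\le(BD+1)\eta$. In particular $|k|\le1/2$. If $e=0$, then $a_{pq}$ is the absolute correlation of the two labels. In general, therefore,
$$a_{pq}\le C_0\,j_{pq}\sqrt{\tau_p\tau_q}+C_0(BD+1)\eta\,1_{\operatorname{dist}(p,q)\le2},$$
with $C_0$ absolute. The $(u,v)$ block of $(1_{p\sim q}/D)$ is the constant matrix $\beta|J_{uv}|/w$ plus a matrix of norm at most $3\beta|J_{uv}|/\sqrt D$. Summing norms of blocks, we find that in every configuration
\begin{equation}\label{eq-norm}
\|(a_{pq})\|_{\mathrm{op}}\le C_0\big(14Be^{-\beta}+3B/\sqrt D+(BD+1)^3\eta\big)\le\tfrac1{10}.
\end{equation}
Here we used $Be^{-\beta}\le1/Q$.

\emph{A Poincar\'e inequality.} We use a Bochner-type argument, in the spirit of \cite{BCDP06}. For a function $f$, let $\Pi_pf=f-\mu'[f\mid(Z_q)_{q\ne p}]$ and $g_p=(\Var_pf)^{1/2}$. Work in the two-site conditional space, and write $a=a_{pq}$. Up to a constant, $f=f_1(Z_p)+f_2(Z_q)+f_0$, where $f_1,f_2$ are centered and $f_0$ is orthogonal to all functions of one coordinate. The operator $Mf_1=\E[f_1\mid Z_q]$ on centered functions has norm at most $a$. Thus
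$$\langle\Pi_pf,\Pi_qf\rangle=\|f_0\|^2-\langle M(1-M^*M)f_1,f_2\rangle\ge\|f_0\|^2-a\|f_1\|\|f_2\|.$$
Since $k\ge-1/2$, the conditional standard deviation of $f_1$ given $Z_q$ is at least $\|f_1\|/\sqrt2$. So $\|f_1\|\le\sqrt2(\E g_p+\|f_0\|)$, and likewise for $f_2$. Also $\E g_p\,\E g_q\le2\E[g_pg_q]$, because $g_p$ is a function of $Z_q$ and $g_q$ is a function of $Z_p$. Minimizing over $\|f_0\|$ and using $a\le1/4$, we get
$$\langle\Pi_pf,\Pi_qf\rangle\ge-\E\big[4a\,g_pg_q+4a^2(g_p^2+g_q^2)\big].$$
Now average over the other coordinates and sum over pairs. By \eqref{eq-norm}, the operator $\mathcal L=\sum_p\Pi_p$ satisfies
$$\|\mathcal Lf\|^2\ge\Big(1-\frac4{10}-\frac8{100}\Big)\sum_p\mu'[g_p^2]\ge\frac12\langle f,\mathcal Lf\rangle .$$
Hence $\Var_{\mu'}f\le2\sum_p\mu'[\Var_pf]$. The same proof applies after any set of coordinates is fixed.

\emph{Entropy.} As noted in \cite{AJKPV23}, such an inequality implies spectral independence. Explicitly, under every pinning we have $\Var(\sum_pf_p(Z_p))\le2\sum_p\Var f_p(Z_p)$, which is $1$-spectral independence. The conditional marginals of $\mu'$ are also bounded below. For any measure with these two properties and any fixed $\vartheta\in(0,1)$, Chen, Liu and Vigoda \cite[Section 2]{CLV21} prove that, if the number of coordinates is large,
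\begin{equation}\label{eq-block}
\Ent_{\mu'}F\le C_\vartheta\,\E_S\,\mu'[\Ent_SF].
\end{equation}
Here $S$ is a uniform subset of $\cP$ of size $\lceil\vartheta|\cP|\rceil$, and $C_\vartheta$ depends only on $\vartheta$ and the two bounds.

Take $\vartheta\le\zeta/8$. Except with probability $|U|e^{-cw}$, the set $S$ has at most $\zeta w/2$ sites in each block. Since $\mu'[\Ent_SF]\le\Ent_{\mu'}F$, the exceptional sets contribute at most $\frac12\Ent_{\mu'}F$ to the right side of \eqref{eq-block}. For the other sets, every fiber that meets the support of $F$ lies in $\cG(\zeta)$. On such a fiber $\mu'$ agrees with $\mu$. So it is a product over the components of $S$, where sites within distance $2$ count as adjacent.

We finish as in \cite{CLV21}. Entropy tensorizes over the components. On a component of size $m$, all atoms are at least $C^{-m}$, so the entropy is at most $C^m\sum_p\mu'[\Var_p\sqrt F]$, with $p$ ranging over the component. A given site lies in a component of size $m$ with probability at most $(C\vartheta)^m$. These constants do not depend on $\vartheta$. For small $\vartheta$ we conclude that
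$$\Ent_{\mu'}F\le C\sum_p\mu'\big[\Var_p\sqrt F\big].$$
On $\cG(\zeta)$ we have $\mu'=c_0\mu$, where $c_0\le1/\pi(\cG(\zeta/2))$. Also $\Ent_{\mu'}F=c_0(\Ent_\mu F-\mu[F]\log c_0)$. Dividing by $c_0$ gives the claim with $\sum_p\mu[\Var_p\sqrt F]$ as the first sum.

Finally, let $V_p$ be the bounded set of spins affected by $Z_p$. Resampling $Z_p$ gives two configurations of law $\pi$ that agree outside $V_p$. Therefore
$$\mu[\Var_p\sqrt F]\le2\pi[\Var_{V_p}\sqrt F]\le C\sum_{v\in V_p}\pi[\Var_v\sqrt F].$$
Each $v$ lies in boundedly many sets $V_p$, which completes the proof.
\end{proof}

\begin{lemma}\label{lem-times}
Suppose that one spin system, with two choices of rates, realizes the circuit with fast speeds and with slow speeds. Then its mixing time is $O(n\log n)$ for the first choice, and $\Omega(n^2/\log n)$ for the second.
\end{lemma}

\begin{proof}
Take the fast speeds. By Lemmas~\ref{lem-circuit} and \ref{lem-track} and the Markov property, at any time $t\ge C\log N$ the continuous-time chain is in $\cG(2\omega)$ with probability at least $1-N^{-10}$. This holds from any start, so also $\pi(\cG(2\omega))\ge1-N^{-10}$. A Poisson variable with integer mean $k$ equals $k$ with probability at least $c/\sqrt k$. Hence for some $k_0=O(n\log n)$, and so for all $k\ge k_0$, the discrete chain is in $\cG(\zeta/4)$ at step $k$ with probability at least $1-n^{-3}$.

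Let $F_k$ be its density with respect to $\pi$, and apply Lemma~\ref{lem-lsi} to $F_k1_{\cG(\zeta/2)}$. The truncation lowers the entropy by at most $n^{-3}\log(1/\min\pi)=O(n^{-2})$. It changes $\Var_v\sqrt{F_k}$ only on fibers disjoint from $\cG(\zeta/4)$, and these contribute at most $n\cdot n^{-3}$ in total. Using $\Var_v\sqrt F\le\Ent_vF$, we get
$$\Ent_\pi F_k\le C\sum_v\pi[\Ent_vF_k]+O(n^{-2}).$$
By convexity of entropy, for any bounded rates,
\begin{equation}\label{eq-decay}
\Ent_\pi F_{k+1}\le\Ent_\pi F_k-\frac cn\sum_v\pi[\Ent_vF_k].
\end{equation}
Thus $\Ent_\pi F_{k+1}\le(1-c/n)\Ent_\pi F_k+O(n^{-3})$ for $k\ge k_0$. The entropy starts at $O(n)$, so Pinsker's inequality gives the upper bound.

Now take the slow speeds, and start with all sites settled and labeled $0$. At some continuous time $t\asymp N$ the root is cold with probability $1-o(1)$, while this event has $\pi$-measure $o(1)$. With probability $1-o(1)$ at least $tn/2$ updates have occurred by then. So the mixing time exceeds $tn/2\asymp n^2/\log n$.
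\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ising}]
Take $\pi=\mu_0$, which is an Ising model after the substitution $\sigma_p=2Y_p-1$. Give the sites of block $u$ the rate $r_u$, and declare all sites settled. Condition (S) holds with $\eta=0$. Let $R(h)=2/(1+e^{-h})$. Site $p$ flips at rate $\frac12r_uR(\hat h_p)e^{-\hat h_pY_p}$. So (D) holds with $t_*=2s$ for small $s$, the error being $O(BDs^2)$. Apply Lemma~\ref{lem-times} to each of the two circuits.
\end{proof}

\noindent{\bf The hard-core construction.}
We use the gadgets introduced by Sly \cite{Sly10}, in the form proved by Sly and Sun \cite[Section 4]{SS14}. For $\lambda>\lambda_c(\Delta)$ there are numbers $0<\alpha_0<\alpha_1\le\lambda/(1+\lambda)$ with the following property. For all $K$ and $\eta'>0$ there is a bipartite graph $\Gamma$ of maximal degree $\Delta$, with sets $W^+,W^-$ of $K$ \emph{terminals} each. These sets lie on opposite sides, and the terminals have degree at most $\Delta-1$. There is also a \emph{phase} $\Phi\in\{0,1\}$, which is a function of the configuration on $\Gamma$. The joint law of the phase and the terminals is within a factor $1\pm\eta'$ of the following \emph{ideal law}: $\Phi$ is uniform, and given $\Phi$ the terminals are independent, and are occupied with probability $\alpha_\Phi$ on $W^+$ and $\alpha_{1-\Phi}$ on $W^-$.

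This is a statement about equilibrium, and it says nothing about how the phase moves. We obtain control of the dynamics by slowing down some of the terminals, which then store the phase.

Place a copy of $\Gamma$ at each site of $\cP$. We first arrange the interactions, computing with the ideal law. Let $i_\ell$ be the partition function of a path with $\ell$ vertices. Then $i_\ell i_{\ell-2}-i_{\ell-1}^2=-(-\lambda)^\ell=o(i_\ell^2)$. Join $W^+$-terminals of two gadgets by a path with $\ell$ interior vertices. This multiplies the weight of the phases by $\exp(\gamma_\ell\Phi\Phi'+\text{affine terms})$. By the identity, $\gamma_\ell$ is nonzero, alternates in sign and tends to $0$. Parallel paths of one length therefore approximate any coupling.

A pendant path with $\ell$ vertices at a terminal in $W^+$ shifts the log-odds of the phase by a strictly monotone, continuous function of $i_{\ell-1}/i_\ell$. At a terminal in $W^-$ it gives the opposite shift. The ratios $i_{\ell-1}/i_\ell$ converge, and consecutive ones differ. So pairs of pendant paths give arbitrarily small shifts of either sign, and hence approximate any field.

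Fix $\eta_1>0$, small in terms of $B,D,\eta$. We attach paths so that the phases have the law \eqref{eq-ising}, up to errors in the couplings and fields that total at most $\eta_1$ at each site. Each terminal carries at most one path, so the maximal degree is $\Delta$. Each gadget uses at most $K_0$ terminals, where $K_0$ does not depend on $\Gamma$ or $N$.

In each gadget choose $L$ further terminals in $W^+$, with nothing attached, and call them the \emph{memory}. Memory vertices in block $u$ have rate $r_u$. All other vertices have a large constant rate $\kappa$. Let $S_p$ be the number of occupied memory vertices at $p$, and let $\Bin_y$ be the mass function of the Binomial$(L,\alpha_y)$ law. Put $o_y=\alpha_y/(1-\alpha_y)$ and $\varrho=\log(o_1/o_0)$. Then
$$\Bin_1(S)/\Bin_0(S)=e^{\varrho(S-S_*)},$$
where $S_*=\alpha_*L$ for a constant $\alpha_*\in(\alpha_0,\alpha_1)$. Let $3\epsilon_0=\min_y|\alpha_y-\alpha_*|$. Define $Y_p=1_{\{S_p>S_*\}}$, and call $p$ settled if $|S_p-S_*|\ge2\epsilon_0L$. In the empty configuration all sites are settled with label $0$.

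\begin{lemma}\label{lem-hc}
For suitable constants $L,\eta',\kappa$, this is a realization with error $\eta$, for all speeds in $[1,2]$.
\end{lemma}

\begin{proof}
\emph{Condition (S).} For large $L$ and small $\eta'$, the joint law in $\Gamma$ of the label and the terminals that carry paths is within a factor arbitrarily close to $1$ of the ideal law, with the label in place of $\Phi$. Under the ideal law, given the labels, the paths together with their terminals are independent.

Assign each path to a site at which it ends. Let $X_p$ consist of independent samples of two kinds. For each path assigned to $p$, and each value of the labels at its ends, it contains a sample of the path and its terminals from the ideal conditional law. For each value of the label of $p$ and of its path-carrying terminals, it contains a sample of the gadget conditioned on that value. We read off the spins by using the samples that match the labels. This gives (S), where $e_p$ collects the errors in the gadget law, the field and the couplings at $p$.

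\emph{Averaging over the fast vertices.} Fix $p$. Its \emph{star} consists of its gadget, all paths attached to it, and the gadgets of its neighbors. The star is an induced bipartite subgraph. The dynamics on it is therefore monotone, for the order given by inclusion on one side and reverse inclusion on the other.

An occupied memory vertex stays occupied at an update with probability $\lambda/(1+\lambda)$. A vacant one becomes occupied with that probability if it has no occupied neighbor, which is a monotone event. Between two memory updates in the star, the other spins of the star lie between two chains with frozen memory, extreme boundary conditions and extreme initial states. As $\kappa\to\infty$, these two chains reach equilibrium before the next memory update.

Consider either equilibrium, and a vacant memory vertex at a site $q$ of the star. Its probability of becoming occupied is $1/(1+\lambda)$ times the ratio of the weights of the memory configurations with and without that vertex. As $\eta'\to0$, this tends to
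$$\psi(S_q,h)=\frac1{1+\lambda}\cdot\frac{o_0+o_1e^{h+\varrho(S_q-S_*)}}{1+e^{h+\varrho(S_q-S_*)}}.$$
Here $h$ is the ideal log-odds of the phase at $q$, given the boundary condition and the memories of the other gadgets. Only $K_0$ terminals connect a gadget to the rest. So $|h|\le B'$ for a constant $B'\ge B+1$ that does not depend on $L$. If every neighbor $q$ of $p$ has $|S_q-S_*|\ge A$, then its phase equals its label except with conditional probability $e^{B'-\varrho A}$. For a large constant $A$, the value of $h$ at $p$ is then within $2\eta_1$ of $\hat h_p$.

Fix $L$ and $t_*$. The number of memory updates in the star by time $t_*$ has a law that does not depend on $\kappa$ or $\Gamma$. So we may choose $\eta'$, and then $\kappa$, to make the memory process of the star arbitrarily close in total variation to a process of the following form. At each update we draw an independent uniform variable. The vertex is set to be occupied if this variable is below $\lambda/(1+\lambda)$, in case it was occupied, or below $\psi(S_q,h)$, in case it was vacant. The value $h$ may depend on the past. It lies in $[-B',B']$, and at $p$ it is within $2\eta_1$ of $\hat h_p$ while all neighbors have $|S_q-S_*|\ge A$. Since $\psi$ increases in both arguments and is at most $\lambda/(1+\lambda)$, this rule is monotone in the memory and in $h$. It suffices to verify (D), with room to spare, for such processes.

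\emph{One memory.} Consider a single memory at rate $1$, and let $L\to\infty$. For constant $h$, the count $S$ is a birth and death chain. It is reversible for $\pi_h=(\Bin_0+e^h\Bin_1)/(1+e^h)$. Put $j_y=\lfloor\alpha_yL\rfloor$, and define
$$\frac1{\rho(h)}=\sum_{j_0<j\le j_1}\frac{1+\lambda}{j\,(\Bin_0(j)+e^h\Bin_1(j))},\qquad T=\frac1{\rho(0)},\qquad R(h)=\frac{\rho(h)}{\rho(0)}.$$
By inspection, $R$ is a response function. The effective resistance between $j_0$ and $j_1$ is $(1+e^h)/\rho(h)$. The terms of the sum decay geometrically near $S_*$, and are exponentially smaller at distance of order $L$ from it. In particular $T\asymp1/(L\Bin_0(\lfloor S_*\rfloor))$, which is exponentially large in $L$. We need three facts.
\begin{enumerate}
\item[(i)] For any adapted $h\in[-B',B']$ and any initial state, the memory is settled at a given time $t\ge L$ with probability $1-o(1)$.
\item[(ii)] For constant $h$, two settled memories with the same label can be coupled so that, with probability $1-o(1)$, they meet by time $L$ without coming within $\epsilon_0L$ of $S_*$.
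\item[(iii)] For constant $h$, a settled memory comes within $A$ of $S_*$ by time $2sT$ with probability $O(s)+o(1)$.
\end{enumerate}

While $|S-S_*|\ge\epsilon_0L$ and the label is $y$, the probability $\psi$ is exponentially close to $o_y/(1+\lambda)$. So for time $L$ the memory can be coupled with $L$ independent two-state chains of equilibrium density $\alpha_y$. For these chains the mean count moves monotonically toward $\alpha_yL$, at an exponential rate bounded below, and with high probability the count stays within $o(L)$ of its mean. This proves (ii). It also shows that a settled memory is, with probability $1-o(1)$, settled throughout the time interval $[1,L]$.

In unsettled states the jump rate has order $L$, and both directions have probability bounded below. Outside a bounded neighborhood of $S_*$, the jumps are uniformly biased away from $S_*$, whatever the value of $h$. So a settled state is reached in expected time $O(1)$. Starting this argument at time $t-L$ proves (i).

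The stationary chain visits $[S_*-A,S_*+A]$ by time $2sT$ with probability at most
$$\pi_h([S_*-A,S_*+A])(1+2sTL)=O(s)+o(1).$$
Let $\Sigma_y$ be the set of settled states with label $y$. Then $\pi_h(\Sigma_y)=e^{hy}/(1+e^h)+o(1)$ is bounded below, so the same estimate holds from $\pi_h(\cdot\mid\Sigma_y)$. Now (ii) gives (iii).

Next we compute the probability of a change of label. Let $\varphi$ be $0$ up to $j_0$, be $1$ from $j_1$ on, and be harmonic in between. On settled states $\varphi=Y+o(1)$. The generator applied to $\varphi$ equals
$$\frac{\rho(h)}{1+e^h}\Big(\frac{1_{j_0}}{\pi_h(j_0)}-\frac{1_{j_1}}{\pi_h(j_1)}\Big).$$
Start the chain from $\pi_h(\cdot\mid\Sigma_y)$. By reversibility,
$$\frac d{dt}\E\varphi(S_t)=(1+o(1))\rho(h)e^{-hy}\big(\P_{j_0}(S_t\in\Sigma_y)-\P_{j_1}(S_t\in\Sigma_y)\big).$$
For $L\le t\le2sT$, facts (i) and (iii) show that the last factor is $(-1)^y+O(s)+o(1)$. Integrate, and use (i) and (ii). From any state in $\Sigma_y$, and for $r\in[1,2]$, we obtain
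\begin{equation}\label{eq-flip}
\P(\text{the label at time }rsT\text{ is }1-y)=s\,rR(h)e^{-hy}+O(s^2)+o(1).
\end{equation}

\emph{Condition (D).} Take $t_*=sT$. The first part of (D) follows from (i). For the second part, suppose that $p$ and its neighbors are settled. For each of these sites $q$, run the two memories with constant fields $\pm B'$, from the same state and with the same updates. They enclose $S_q$. Let $E_q$ be the event that one of them comes within $A$ of $S_*$ by time $t_*$. These events are independent, and by (iii) each has probability $O(s)+o(1)$.

Run also the two memories at $p$ with constant fields $\hat h_p\pm2\eta_1$. If no $E_q$ occurs for a neighbor $q$, they enclose $S_p$. If $E_p$ does not occur, neither they nor $S_p$ change label. So the final label of $p$ lies between their final labels, except with probability $O(s^2)+o(1)$. By \eqref{eq-flip}, the error in (D) is at most
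$$O_B(\eta_1s)+O(s^2)+o(1).$$
We choose the parameters in the order $\eta_1,A,s,L,\eta',\kappa$, and make this error smaller than $s/\sqrt D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-hc}]
Use the circuit with $z=1+\epsilon/2$, and apply Lemmas~\ref{lem-times} and \ref{lem-hc}. The two sets of rates differ only on the memory vertices of the blocks $\nb_i$, where they equal $1$ and $1+\epsilon$.
\end{proof}

The examples also separate optimal mixing from entropy factorization. Suppose that $\Ent_\pi F\le K\sum_v\pi[\Ent_vF]$ for all $F\ge0$. By \eqref{eq-decay}, the mixing time is then $O(Kn\log n)$ for all bounded rates. So in the first sequence of Theorem~\ref{thm-ising} the standard Glauber dynamics mixes in $O(n\log n)$ steps, and yet $K=\Omega(n/\log^2n)$.

\begin{proof}[Proof of Proposition~\ref{prop}]
For $\lambda<\lambda_c(\Delta)$, Chen, Liu and Vigoda \cite{CLV21} prove the inequality of the preceding paragraph with $K=K(\Delta,\lambda)$. Hence $\tmix(G,r)=O(n\log n)$ for rates in $[1,C]$. For the lower bound, consider the chain that picks a uniform vertex $v$ and updates it with probability $r_v/C$. It is a lazy version of our chain, so its mixing time is $O(\tmix(G,r))$. Hayes and Sinclair \cite{HS07} prove a lower bound $\Omega(n\log n)$ on graphs of bounded degree for every ergodic chain that applies a local reversible update at a uniform vertex, provided that each vertex can take two values. Thus $\tmix(G,r)=\Theta(n\log n)$ uniformly.
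\end{proof}

\end{document}
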